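# Volume entropy rigidity for random groups at all densities below 1/2, with a transition at 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every density $d<1/2$, a random group has a unique normalized weighted word metric of minimal entropy. This answers a question of Hua, who proved it for densities below a threshold smaller than $5\cdot10^{-6}$. For $d>0$, the minimizer is *exactly* the uniform weight if and only if the relator length is even or $d\ge1/3$. We also determine the minimal entropy to first order.

## 1. Introduction

Fix $m\ge2$ and $0\le d<1/2$, and put $q=2m-1$. Let
$$G=\langle a_1,\dots,a_m\mid r_1,\dots,r_N\rangle ,$$
where the $r_i$ are independent uniform cyclically reduced words of length $\ell$ and $N=\lfloor q^{d\ell}\rfloor$. For $d=0$ we allow any $N\ge1$ with $N=q^{o(\ell)}$. "A.a.s." means with probability tending to $1$ as $\ell\to\infty$. Put
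$$\rho=Nq^{-\ell/2},$$
which is exponentially small.

A weight $w\in(0,\infty)^m$ gives length $w_i$ to $a_i^{\pm1}$. Write $w(u)$ for the total weight of a word $u$, and $|x|_w$ for the least weight of a word representing $x\in G$. The *volume entropy* $h_G(w)$ is the exponential growth rate of balls for $|\cdot|_w$. Equivalently, it is the abscissa of convergence of $\sum_x e^{-s|x|_w}$. Let $h_F$ be the same function for the free group. A weight is *normalized* if $\sum w_i=m$, so the uniform weight is $\mathbf 1=(1,\dots,1)$. This differs from the normalization in [H] by a factor $2m$.

**Previous results.** Lim [L] proved that $\mathbf 1$ is the unique normalized minimizer of $h_F$. Ollivier [O2], extending Shukhov [S], proved that $h_G(\mathbf 1)\to\log q$ for all $d<1/2$. To our knowledge, the best result on weights is due to Hua [H], who uses small cancellation and a convexity theorem of Cantrell and Tanaka [CT]. For
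$$d<\frac{(m-1)^2}{6144\,m^2q^2\log q},$$
Hua shows that a.a.s. $h_G$ has a unique normalized minimizer, that this minimizer tends to $\mathbf 1$, and that $h_F-h_G\to0$ uniformly. Hua asks at which densities uniqueness holds [H, §7].

**Theorem.** *Let $m\ge2$ and $0\le d<1/2$. There are $c>0$ and a closed ball $U$ of normalized weights centred at $\mathbf 1$, depending only on $m$ and $d$, such that the following hold a.a.s.*

**(A) Uniqueness.** *The function $h_G$ has a unique minimizer $w_0$ among all normalized weights, and $|w_0-\mathbf 1|\le e^{-c\ell}$. On $U$, $h_G$ is strongly convex and $0\le h_F-h_G\le e^{-c\ell}$.*

**(B) Exact rigidity.** *Suppose that $\ell$ is even and $N\to\infty$, or that $\ell$ is odd and $d\ge1/3$. Then $w_0=\mathbf 1$. Moreover, for $w\in U$,*
$$h_G(w)\ge h_G(\mathbf 1)+c\,\omega\,|w-\mathbf 1|,\qquad \omega=\begin{cases}\ell^{3/2}\rho&\ell\text{ even},\\ \ell^{9/2}\rho^2&\ell\text{ odd}.\end{cases}$$

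**(C) Sharpness.** *If $\ell$ is odd and $d<1/3$, then $w_0\ne\mathbf 1$ and $|w_0-\mathbf 1|=q^{-(1-d)\ell/2+o(\ell)}$.*

**(D) Minimal entropy.** *Both $h_G(w_0)$ and $h_G(\mathbf 1)$ equal $\log q-(\alpha+o(1))\,\ell\rho$, where*
$$\alpha=\frac{q-1}{q}\quad(\ell\text{ even}),\qquad \alpha=\frac{2(q-1)}{(q+1)\sqrt q}\quad(\ell\text{ odd}).$$

The threshold $1/2$ is optimal, since a.a.s. $|G|\le2$ above it [Gr]. Part (D) sharpens Ollivier's theorem to an asymptotic formula.

Our estimate on $h_F-h_G$ holds on $U$, whereas Hua's holds for all normalized weights. Some restriction is necessary at higher densities. If $m\ge3$ and $d>1-\log_q(2m-3)$, then a.a.s. $a_1,\dots,a_{m-1}$ generate $G$, and not freely (compare [T]). In that case $h_F-h_G\to\infty$ as $w_1=\dots=w_{m-1}\to0$.

**Outline.** Each choice of normal forms for $G$ gives a smooth lower bound for $h_G$. We show that these bounds are $C^2$-close to $h_F$, which gives (A). Even cycles in the Cayley graph create ties between geodesics, and the ties produce a corner in the graph of $h_G$ at $\mathbf 1$. Up to powers of $\ell$, the corner has size $\rho$ for even $\ell$. For odd $\ell$ an even cycle needs two relators, and the size is $\rho^2$. The corner competes with a random tilt of size $\sqrt N q^{-\ell/2}$, which equals $\rho^2$ at $d=1/3$.

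Estimating growth through forbidden subwords follows [S, H]. We use the Goulden–Jackson cluster method [GJ] and Ollivier's abstract diagrams [O1].

**Conventions.** Constants $c,C>0$ are independent of $\ell$, which is always large. We write $\tilde O(x)$ for $O(\ell^Cx)$. For random quantities, $o(\cdot)$ is meant in probability.

Let $V=\{f\in\mathbb R^m:\sum f_i=0\}$. Gradients are taken along $V$. For a word $W$, let $\#_i(W)$ count its letters $a_i^{\pm1}$, and define $\nu(W)\in V$ by $\nu_i(W)=\#_i(W)-|W|/m$. The *mass* of a set $\mathcal F$ of reduced words is
$$\mu(\mathcal F)=\sum_{u\in\mathcal F}q^{-|u|}.$$

We use two facts repeatedly. In a uniform reduced word, each letter takes any given value with probability at most $1/q$, conditionally on the earlier letters. The law of a uniform cyclically reduced word has bounded density with respect to that of a uniform reduced word.

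## 2. Languages with few forbidden words

All words in this section are reduced. Let $\mathcal F$ be a set of words of length at least $2$, and let $\mathcal L$ be the language of words with no subword in $\mathcal F$. Let $h_{\mathcal L}(w)$ be the abscissa of convergence of $\sum_{W\in\mathcal L}e^{-sw(W)}$.

Fix $\kappa>0$. We call $\mathcal F$, and its language, *sparse* if
$$\sum_{u\in\mathcal F}q^{-|u|}e^{\kappa|u|}\le e^{-\kappa\ell}.$$

A word $W$ with $|W|\ge2$ has $|W|-1$ gaps between consecutive letters. An occurrence in $W$ of a word of $\mathcal F$ *covers* the gaps inside it. Define
$$\chi_{\mathcal F}(W)=\sum_{\mathcal O}(-1)^{|\mathcal O|},$$
where $\mathcal O$ ranges over the sets of occurrences that cover every gap. Inclusion–exclusion, followed by cutting at the uncovered gaps, gives
$$1_{W\in\mathcal L}=\sum_{W=W_1\cdots W_t}\ \prod_{i:\,|W_i|\ge2}\chi_{\mathcal F}(W_i).\tag{1}$$
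By induction on length, $\chi_{\mathcal F}$ therefore depends only on $\mathcal L$.

**Lemma 1.** *We always have $|\chi_{\mathcal F}|\le1$. If $\mathcal F$ is sparse, then*
$$\sum_{|W|=t}|\chi_{\mathcal F}(W)|q^{-t}\le Ce^{-\kappa\ell-\kappa t/3}.$$

*Proof.* The first assertion is known [Ge], and we recall the argument. Consider the signed count of covers of a finite ordered set by members of a family of intervals. If one interval contains another, the covers using the larger one cancel in pairs, so we may delete it. After these deletions, at most one interval contains the first point. If none does, the count is zero. Otherwise that interval must be used. Remove its points and induct.

If $\chi_{\mathcal F}(W)\ne0$, take a minimal family of occurrences covering the letters of $W$, listed from left to right. The odd-numbered ones are disjoint, as are the even-numbered ones. So some disjoint family covers at least $t/2$ letters. For a uniform word of length $t$, this has probability at most
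$$e^{-\kappa t/2}\sum_{j\ge1}\binom tj e^{-\kappa\ell j}\le Ce^{-\kappa\ell-\kappa t/3}.\qquad\square$$

For a function $\psi$ on words of length at least $2$, put
$$\|\psi\|=\sum_W|\psi(W)|\,q^{-|W|}e^{|W|/\ell}.$$

**Lemma 2.** *(a) On a neighbourhood of $\mathbf 1$ depending only on $m$ and $\kappa$, every sparse language satisfies $\|h_{\mathcal L}-h_F\|_{C^2}=O(e^{-\kappa\ell})$.*

*(b) There is a $C\ell$-Lipschitz map $\Phi=(\Phi_0,\Phi_V)$ from real functions of finite norm to $\mathbb R\times V$, with $\Phi(0)=0$, such that*
$$\Phi(\chi_{\mathcal F})=\big(h_{\mathcal L}(\mathbf 1)-\log q,\ \nabla h_{\mathcal L}(\mathbf 1)\big)$$
*for every sparse language. It satisfies*
$$\Phi(\psi')-\Phi(\psi)=\Lambda(\psi'-\psi)+O\big(\ell^2(\|\psi\|+\|\psi'\|)\|\psi'-\psi\|\big).\tag{2}$$
*Here $\Lambda$ is linear, is equivariant under permutations of the generators, and has the form*
$$\Lambda\psi=\frac q{q+1}\sum_W\psi(W)q^{-|W|}\big(1,\ -\nu(W)\log q+O(1)\big).\tag{3}$$

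*Proof.* For $x\in\mathbb C^m$, define a matrix indexed by the $2m$ letters:
$$M(x,\psi)_{ab}=e^{-x(a)}1_{b\ne a^{-1}}+\sum_{\substack{W\text{ begins with }a\\ Wb\text{ reduced}}}\psi(W)e^{-x(W)}.$$
By (1), for real $w$ and large $\operatorname{Re}s$,
$$q\sum_{\emptyset\ne W\in\mathcal L}e^{-sw(W)}=\text{the sum of the entries of }(I-M(sw,\chi_{\mathcal F}))^{-1}-I.\tag{4}$$
The matrix $M(s\mathbf 1,0)$ has the simple eigenvalue $qe^{-s}$, with constant left and right eigenvectors. Its other eigenvalues are $\pm e^{-s}$. For matrices near $M((\log q)\mathbf 1,0)$, let $\lambda$ denote the eigenvalue near $1$. It is holomorphic in the entries.

(a) By Lemma 1, $M(x,\chi_{\mathcal F})-M(x,0)$ is holomorphic and $O(e^{-\kappa\ell})$ on the region where all $\operatorname{Re}x_i>\log q-\kappa/4$. Fix a small $\delta>0$. For complex $w$ with $|w-\mathbf 1|<c\delta$, Rouché's theorem shows that
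$$\lambda(M(sw,\chi_{\mathcal F}))=1$$
has a unique root $s=H(w,\chi_{\mathcal F})$ in $|s-\log q|<\delta$, and that this root is simple. By the contour integral formula for the root, it is holomorphic in $w$ and equals $H(w,0)+O(e^{-\kappa\ell})$.

For real $w$ the root is real. The right side of (4) has a pole there, because the spectral projection is close to the projection onto constants. It has no larger real pole. For $s\le\log q+\delta$ this follows from the description of the spectrum, and for larger $s$ all absolute row sums of $M$ are less than $1$. By Landau's theorem, a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. Hence $h_{\mathcal L}(w)=H(w,\chi_{\mathcal F})$, and in particular $h_F(w)=H(w,0)$. Cauchy's estimates give (a).

(b) Apply Rouché's theorem on the circle $|s-\log q|=1/(2\ell)$ instead. This defines a holomorphic function $H(w,\psi)$ for all complex $w,\psi$ with $|w-\mathbf 1|,\|\psi\|<3c/\ell$, and $|H-\log q|<1/\ell$. By Cauchy's estimates, its derivatives of total order $j\ge1$ at $(\mathbf 1,\psi)$ are $O(\ell^{j-1})$ when $\|\psi\|\le c/\ell$.

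On this ball put $\Phi(\psi)=(H(\mathbf 1,\psi)-\log q,\nabla_wH(\mathbf 1,\psi))$, and let $\Lambda=D\Phi(0)$. The Lipschitz bound and (2) follow. Extend $\Phi$ by radial retraction onto the ball, which is $2$-Lipschitz. If $\psi$ or $\psi'$ lies outside the ball, (2) follows from the Lipschitz bound.

Finally, implicit differentiation gives
$$D_\psi H(w,0)\,\psi=\sum_W\psi(W)e^{-h_F(w)w(W)}B_W(w).$$
The analytic function $B_W$ depends only on the first and last letters of $W$, and $B_W(\mathbf 1)=q/(q+1)$. By symmetry $\nabla h_F(\mathbf 1)=0$, so differentiating in $w$ gives (3). $\square$

Let $\psi_{\mathcal F}$ equal $\chi_{\mathcal F}$ on words of length at most $A_0\ell$, and zero on longer words. By Lemma 1 we can fix $A_0\ge2$ so that, whenever the language defined by $\mathcal F$ is sparse,
$$\big(h_{\mathcal L}(\mathbf 1)-\log q,\ \nabla h_{\mathcal L}(\mathbf 1)\big)=\Phi(\psi_{\mathcal F})+O(q^{-2\ell}).\tag{5}$$
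Note that $q^{-2\ell}\le\rho^4$.

Let $J(\mathcal F,\mathcal F')$ be the mass of the words of length at most $A_0\ell$ that contain both a word of $\mathcal F$ and a word of $\mathcal F'$. For arbitrary sets, sparse or not,
$$\|\psi_{\mathcal F}-\psi_{\mathcal F'}\|\le C\ell^2\mu(\mathcal F\triangle\mathcal F'),\qquad J(\mathcal F,\mathcal F')\le C\ell^2\mu(\mathcal F'),\tag{6}$$
$$\Big\|\psi_{\bigcup_i\mathcal F_i}-\sum_i\psi_{\mathcal F_i}\Big\|\le C\sum_{i<j}J(\mathcal F_i,\mathcal F_j).\tag{7}$$
For (6), note that the words of length at most $A_0\ell$ containing a given $u$ have mass $O(\ell^2q^{-|u|})$. For (7), suppose $W$ contains words from exactly $t$ of the sets. The discrepancy at $W$ is zero if $t\le1$, and is at most $t+1\le3\binom t2$ otherwise.

## 3. Normal forms in random groups are sparse

We use Ollivier's isoperimetric inequality [O1, Theorem 13]: for any fixed $0<\beta<1-2d$, a.a.s. every reduced van Kampen diagram with $k$ faces has boundary length at least $\beta k\ell$. This inequality implies that the Cayley graph is $12\ell/\beta^2$-hyperbolic [O2, §1.2]. Fix $\beta=1/2-d$.

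The inequality passes to every *subpresentation*, meaning a presentation obtained by deleting some relators. Hence so does the hyperbolicity bound.

A *cycle word* is the label of an embedded cycle in the Cayley graph. Its *area* is the least number of faces of a diagram that it bounds.

**Lemma 3.** *Fix $K$. A.a.s., for every subpresentation, every $k\le K$ and every $b$, the number of cycle words of length $b$ and area $k$ is $\tilde O(\rho^kq^{b/2})$.*

*Proof.* A minimal diagram for a cycle word is a reduced topological disc with no vertex of degree one. Forget its edge labels, and keep the following data:

- the planar complex, with a base point and orientation on its boundary;
- for each face, the starting point and direction in which its relator is read;
- for each face, a label in $\{1,\dots,p\}$, recording which faces carry the same relator.

Number the labels so that their multiplicities satisfy $n_1\ge\dots\ge n_p\ge1$, and put $n_{p+1}=0$. After suppressing vertices of degree two, the complex has bounded size by Euler's formula. So there are only $\tilde O(1)$ such abstract diagrams.

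Each side of an interior edge determines a pair (label, position in the relator). The two pairs at an edge differ, since otherwise the diagram would be unreduced or a letter would equal its inverse. Charge the edge to the lexicographically larger pair. Let $t_i$ be the number of positions with label $i$ that receive a charge. There are $(k\ell-b)/2$ interior edges, so
$$\sum_i n_it_i\ge(k\ell-b)/2.$$

Let $Z_j$ count the assignments of distinct relator indices to the labels $1,\dots,j$ that satisfy all edge constraints among those labels. Each charged letter is determined by an earlier letter, so
$$\mathbb EZ_j\le C\prod_{i\le j}Nq^{-t_i}.$$
By Markov's inequality and a union bound, a.a.s. $Z_j=\tilde O(\prod_{i\le j}Nq^{-t_i})$ for all abstract diagrams and all $j$. If $Z_p\ge1$, then every $Z_j\ge1$, and therefore
$$Z_p\le\prod_jZ_j^{\,n_j-n_{j+1}}=\tilde O\big(N^kq^{-\sum n_it_i}\big)=\tilde O(\rho^kq^{b/2}).$$
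The abstract diagram and the assignment determine the boundary word. Diagrams over subpresentations are included in this count. $\square$

Given a weight $w$ and a permutation $\pi$ of $\{1,\dots,m\}$, order all words first by $w$-weight, then by $\#_{\pi(1)}$, and then lexicographically with
$$a_{\pi(1)}<a_{\pi(1)}^{-1}<a_{\pi(2)}<\cdots.$$
This total order is preserved by concatenation on either side. Call the least word representing a group element *normal*, and let $\mathcal L_w^\pi$ be the set of normal words. Normal words are $w$-geodesics, and their subwords are normal.

Thus $\mathcal L_w^\pi$ is defined by forbidding the set $\mathcal M$ of reduced non-normal words whose proper subwords are all normal.

If $u\in\mathcal M$ has normal form $v$, then $uv^{-1}$ is a cycle word. Indeed, suppose an interior vertex of the path $u$ lay on $v$. The two parts of $u$ are normal, so they would equal the corresponding parts of $v$, giving $u=v$. We define the *area of $u$* to be the area of $uv^{-1}$.

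**Proposition 4.** *There are $\eta_0,\kappa>0$ such that the following holds a.a.s., simultaneously for all subpresentations, all $\pi$ and all $w$ with $\|w-\mathbf 1\|_\infty\le\eta_0$. The set $\mathcal M$ is sparse. If moreover $\|w-\mathbf 1\|_\infty\le1/\ell$, then for $k=2,3$ the words of $\mathcal M$ of area at least $k$ have mass $\tilde O(\rho^k)$.*

*Proof.* Put $\theta=(1/2-d)/2$, so that $\rho\le q^{-\theta\ell}$. Take $\eta_0=\theta/10$ and $\kappa=(\theta\log q)/10$. Let $L=A\ell$ for a large fixed integer $A$, and apply Lemma 3 with $K=3A/\beta$. The constants in the terms $O(\ell)$ and $O(1)$ below do not depend on $A$. Let $u\in\mathcal M$ have normal form $v$.

*Long words.* Let $u'$ be a subword of $u$ of length $L$. The paths $u$ and $v$ are quasigeodesics with absolute constants in an $O(\ell)$-hyperbolic graph. They therefore lie within $O(\ell)$ of each other.

From each end of $u'$, take a shortest path to $v$ and keep only the part after its last vertex on $u$. For large $A$ these two connecting paths are disjoint. They start within $O(\ell)$, measured along $u$, of the ends of $u'$. Together with the subpaths $u''$ of $u$ and $v''$ of $v$ between them, they form an embedded cycle.

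We have $|u''|=L+O(\ell)$. Since $v''$ is a $w$-geodesic, $|v''|\le(1+3\eta_0)L+O(\ell)$. The length $b$ of the cycle thus satisfies
$$L-O(\ell)\le b\le(2+3\eta_0)L+O(\ell)\le3L.$$
Its area is at least $b/\ell\ge A-O(1)$ and at most $K$. Its label determines $u'$ up to $q^{O(\ell)}$ choices. By Lemma 3, for large $A$ the number of possible words $u'$ is at most
$$q^{O(\ell)}\rho^Aq^{(1+3\eta_0/2)L}\le q^{(1-\theta/2)L}.$$

Cutting into blocks of length $L$, we see that the words of $\mathcal M$ of length $t\ge L$ have mass at most $q^{-\theta L\lfloor t/L\rfloor/2}\le q^{-\theta t/4}$. For large $A$ it follows that
$$\sum_{u\in\mathcal M,\ |u|\ge L}q^{-|u|}e^{\kappa|u|}\le q^{-2\ell}.$$

*Short words.* Suppose $|u|<L$. The cycle word $uv^{-1}$ has length $b\le3L$ and area $k\le K$, and $|u|\le b\le k\ell$. Put $\eta=\|w-\mathbf 1\|_\infty$. From $w(u)\ge w(v)$ we get $|u|\ge(1-\eta)b/2$. By Lemma 3, the short words of area $k$ have mass
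$$\tilde O\big(\rho^kq^{\eta k\ell/2}\big).$$
After multiplication by $e^{\kappa k\ell}$ this is still $o(e^{-\kappa\ell})$. For $\eta\le1/\ell$ it is $\tilde O(\rho^k)$. Both assertions follow. $\square$

## 4. Proof of (A), and a criterion for (B)

The free entropy satisfies $\sum_i\varphi(h_F(w)w_i)=1/2$, where $\varphi(x)=1/(1+e^x)$ [BM, Lemma 5]. Differentiating twice shows that its Hessian on $V$ at $\mathbf 1$ is the identity multiplied by
$$-\frac{(\log q)^2\varphi''(\log q)}{m\,\varphi'(\log q)}>0.$$
By Lemma 2(a) and Proposition 4, we can choose $U$ so that a.a.s. the following holds. All the functions $h_{\mathcal L^\pi_{w'}}$ with $w'\in U$ are $O(e^{-\kappa\ell})$-close to $h_F$ in $C^2(U)$, and their Hessians lie between $cI$ and $CI$.

The language $\mathcal L^\pi_{w'}$ contains exactly one representative of each element of $G$, and that representative is a $w'$-geodesic. Hence
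$$h_G(w)\ge h_{\mathcal L_{w'}^\pi}(w),\quad\text{with equality when }w=w'.\tag{8}$$
So on $U$ the function $h_G$ is a maximum of uniformly strongly convex functions, and is itself strongly convex. Also $0\le h_F-h_G\le Ce^{-\kappa\ell}$ there. In particular $h_G>h_G(\mathbf 1)$ on $\partial U$.

The function $w\mapsto|x|_w$ is concave, so Hölder's inequality gives
$$h_G(tw+(1-t)w')\le\max(h_G(w),h_G(w'))\qquad(0\le t\le1).$$
Therefore $h_G>h_G(\mathbf 1)$ outside $U$ as well. Since $h_G$ is continuous, it has a unique global minimizer $w_0$, and $w_0\in U$.

Put $g^\pi=\nabla h_{\mathcal L^\pi_{\mathbf 1}}(\mathbf 1)$ and $g=g^{\mathrm{id}}$. By (8),
$$h_G(w)\ge h_G(\mathbf 1)+\langle g^\pi,w-\mathbf 1\rangle+c|w-\mathbf 1|^2\qquad(w\in U).\tag{9}$$
Consequently
$$|w_0-\mathbf 1|\le C|g|,\qquad 0\le h_G(\mathbf 1)-h_G(w_0)\le C|g|^2.\tag{10}$$
Since $|g|=O(e^{-\kappa\ell})$, this proves (A).

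**Lemma 5.** *If $g=\bar g+o(\omega)$ for a deterministic $\bar g\in V$ with first coordinate $\bar g_1\ge c\,\omega$, then the conclusions of (B) hold a.a.s.*

*Proof.* The vector $g^\pi$ has the same law as $\pi g$. So $g^\pi=\pi\bar g+o(\omega)$ for every $\pi$.

For nonzero $f\in V$, the numbers $\langle\pi\bar g,f\rangle$ sum to zero over $\pi$. They are not all zero, because $V$ is an irreducible representation of the symmetric group. By compactness of the unit sphere,
$$\max_\pi\langle\pi\bar g,f\rangle\ge c|\bar g||f|.$$
Now take the maximum over $\pi$ in (9). $\square$

From now on, $\prec$ denotes the order for $w=\mathbf 1$ and $\pi=\mathrm{id}$, and $\mathcal L_w=\mathcal L_w^{\mathrm{id}}$.

## 5. The contribution of one cycle

Let $z$ be cyclically reduced with $c\ell\le|z|\le2\ell$, and put $n=\lceil|z|/2\rceil$. Consider the $2|z|$ rotations of $z$ and $z^{-1}$, indexed by position. Write each as $uv^{-1}$ with $|u|=n$. Put $\varepsilon_u=1$ if $v\prec u$, and $\varepsilon_u=0$ otherwise. Sums over $u$ below run over these rotations.

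If $|z|$ is odd, every $\varepsilon_u$ equals $1$. If $|z|$ is even, the rotations come in pairs $uv^{-1},vu^{-1}$ with $\varepsilon_u+\varepsilon_v=1$.

Let $\mathcal F(z)$ consist of the words $u$ with $\varepsilon_u=1$, together with the prefixes of length $n+1$ of all the rotations. Then:

- $\mu(\mathcal F(z))\le C\ell q^{-n}$;
- if $z$ is trivial in the group, no word of $\mathcal F(z)$ is normal for $\prec$;
- a minimal non-normal word $u$ with normal form $v$ has a prefix in $\mathcal F(uv^{-1})$, and so belongs to that set.

Define $(X_0(z),X(z))=\Lambda\psi_{\mathcal F(z)}\in\mathbb R\times V$. By (3) and (6), this is always $\tilde O(q^{-n})$.

A *repeat of length $k$* in $z$ is a pair of differently indexed rotations with the same prefix of length $k$. For $k\le|z|/2$, a uniform cyclically reduced word has such a repeat with probability $\tilde O(q^{-k})$. To see this, fix the two arcs and cut the circle at a vertex interior to neither. Oppositely oriented matching arcs cannot overlap in a reduced word. In every other case, each letter of the later arc is determined by an earlier letter.

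**Lemma 6.** *If $z$ has no repeat of length $\lfloor n/2\rfloor$, then*
$$(X_0(z),X(z))=q^{-n}\sum_u\gamma_u\big(-1,\ \nu(u)\log q+O(1)\big)+\tilde O(q^{-3n/2}),$$
*where*
$$\gamma_u=\frac{q-1}{q(q+1)}\big(1+(q-1)\varepsilon_u\big).$$

*Proof.* If $\chi_{\mathcal F(z)}(W)\ne0$, then $W$ has both a prefix and a suffix in $\mathcal F(z)$. Such words with $3n/2<|W|\le A_0\ell$ have total mass $\tilde O(q^{-3n/2})$.

If $|W|\le3n/2$, the prefix and suffix overlap in at least $n/2$ letters. So $W$ is a cyclic subword of $z^{\pm1}$, at a unique position. A set of occurrences covers all gaps of $W$ exactly when it includes a prefix and a suffix.

Let $\varepsilon,\varepsilon'$ be the indicators of the first two subwords of $W$ of length $n$. Summing signs gives
$$\chi_{\mathcal F(z)}(W)=\begin{cases}-\varepsilon&|W|=n,\\ \varepsilon+\varepsilon'-1&|W|=n+1,\\ 1-\varepsilon'&|W|=n+2,\\ 0&n+3\le|W|\le3n/2.\end{cases}$$
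In the last case, the terms cancel on adding or removing an interior occurrence of length $n+1$.

Insert these values in (3). Adding a letter changes $\nu$ by $O(1)$, and
$$-\varepsilon_u+\frac{2\varepsilon_u-1}{q}+\frac{1-\varepsilon_u}{q^2}=-\frac{q+1}{q}\gamma_u.\qquad\square$$

Call a random cyclically reduced word $z$ of fixed length *spread* if its law is invariant under permutations of the generators and gives each word probability at most $Cq^{-|z|}$.

**Lemma 7.** *If $z$ is spread, then $\mathbb E|X(z)|^2\le C\ell^3q^{-2n}$. If also $|z|$ is even, then $\mathbb EX_1(z)\ge c\,\ell^{3/2}q^{-n}$.*

*Proof.* In a uniform reduced word $u$ of length $n$, the indicator of the letters $a_1^{\pm1}$ is a stationary two-state Markov chain with positive transition probabilities. Hence $\mathbb E|\nu(u)|^2=O(n)$, and $\nu_1(u)/\sqrt n$ converges to a nondegenerate normal law.

The words excluded from Lemma 6 have exponentially small probability, so they do not affect either estimate. The second moment bound follows from Lemma 6.

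If $|z|$ is even, the definition of $\prec$ gives, for each pair of rotations,
$$\varepsilon_u\nu_1(u)+\varepsilon_v\nu_1(v)=\max(\nu_1(u),\nu_1(v)).$$
By symmetry $\mathbb E\nu_1(u)=\mathbb E\nu_1(v)=0$. So the expectation of this expression is $\frac12\mathbb E|\nu_1(u)-\nu_1(v)|$.

The law of $(u,v)$ has bounded density with respect to that of two independent uniform reduced words. By the central limit theorem, $|\nu_1(u)-\nu_1(v)|\ge c\sqrt n$ with probability at least $1/2$. Summing over the $|z|$ pairs in Lemma 6 gives $\mathbb EX_1(z)\ge q^{-n}(c\ell^{3/2}-C\ell)$. $\square$

## 6. First order: proofs of (D), of (B) for even $\ell$, and of (C)

Put $\mathcal F_i=\mathcal F(r_i)$. By Proposition 4, $\mathcal L_{\mathbf 1}$ is defined by forbidding $\bigcup_i\mathcal F_i$ and a further set of mass $\tilde O(\rho^2)$.

For odd $\ell$ the same holds for every $\mathcal L_w$ with $\|w-\mathbf 1\|_\infty<1/\ell$. Indeed, for such $w$ the longer of two complementary parts of a relator is also the heavier.

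A fixed word of length at most $A_0\ell$ contains a word of $\mathcal F_i$ with probability $\tilde O(q^{-\ell/2})$. By independence,
$$\mathbb E\sum_{i<j}J(\mathcal F_i,\mathcal F_j)=\tilde O(\rho^2).$$
Also $\mu(\bigcup\mathcal F_i)=\tilde O(\rho)$. Markov's inequality, (2) and (5)–(7) now give a.a.s., for all the weights $w$ just described,
$$\big(h_{\mathcal L_w}(\mathbf 1)-\log q,\ \nabla h_{\mathcal L_w}(\mathbf 1)\big)=\sum_{i=1}^N\big(X_0(r_i),X(r_i)\big)+\tilde O(\rho^2).\tag{11}$$

**Proof of (D).** Here $n=\lceil\ell/2\rceil$. The sum $\sum_u\gamma_u$ equals $\ell(q-1)/q$ for even $\ell$, and $2\ell(q-1)/(q+1)$ for odd $\ell$. The relators excluded from Lemma 6 have expected total absolute contribution $\tilde O(Nq^{-3n/2})$. So (11) gives the formula for $h_G(\mathbf 1)$. It also gives $|g|=\tilde O(\rho)$, and then (10) gives the formula for $h_G(w_0)$. $\square$

**Proof of (B) for even $\ell$.** Take $\bar g=N\,\mathbb EX(r_1)$. By Lemma 7, $\bar g_1\ge c\,\omega$, and $\sum_iX(r_i)$ has variance $O(\omega^2/N)=o(\omega^2)$. Apply (11) and Lemma 5. $\square$

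**Proof of (C).** Put $T=\sum_iX(r_i)$. We first show that a.a.s.
$$\sqrt Nq^{-\ell/2}\le|T|\le\ell^2\sqrt Nq^{-\ell/2}.\tag{12}$$
For odd $\ell$ the set $\mathcal F(r)$ does not depend on the tie-breaking rule, so $\mathbb EX(r_i)=0$ by symmetry. The upper bound then follows from Lemma 7.

For the lower bound, $\sum_u\nu(u)=2n\,\nu(r_i)$, so Lemma 6 gives
$$X_1(r_i)=c_0\,nq^{-n}\big(\nu_1(r_i)+\xi_i\big).$$
Here $c_0>0$ is a constant, and the $\xi_i$ are independent with mean zero and bounded variance. It therefore suffices to show that $S=\sum_i\nu_1(r_i)$ satisfies $|S|/\sqrt N\to\infty$ in probability.

Let $Q(Z,t)$ be the largest probability that $Z$ lies in an interval of length $t$, and take $t=\ell^{1/4}$. By the central limit theorem and bounded density, $Q(\nu_1(r_1),t)\to0$. If $\sqrt N\le t$, this already gives $Q(S,\sqrt N)\to0$. Otherwise we use the Kolmogorov–Rogozin inequality [R],
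$$Q(S,t)\le C\big(N(1-Q(\nu_1(r_1),t))\big)^{-1/2},$$
which gives $Q(S,\sqrt N)\le C/t\to0$. This proves (12).

Since $d<1/3$, the error $\tilde O(\rho^2)$ in (11) is $o(|T|)$. By (10), $|w_0-\mathbf 1|\le C|T|$.

Suppose $|w_0-\mathbf 1|<c|T|$ for a small constant $c$, and let $w=w_0-sT$ with $s>0$ small. By (11) and the Hessian bound,
$$\zeta:=\nabla h_{\mathcal L_w}(w)=T+o(|T|)+O(|w-\mathbf 1|),$$
so $\langle\zeta,T\rangle>0$. By (8) and convexity,
$$h_G(w_0)\ge h_{\mathcal L_w}(w_0)\ge h_G(w)+s\langle\zeta,T\rangle>h_G(w),$$
a contradiction. Thus $|w_0-\mathbf 1|\asymp|T|$, and (12) gives (C). $\square$

## 7. Second order: proof of (B) for odd $\ell$ and $d\ge1/3$

Now $\omega=\ell^{9/2}\rho^2$. Call a quantity *negligible* if it is $O(\rho^2e^{-c\ell})$. We split $g$ into two parts, one of which comes from pairs of relators with a long common subword. Both parts are concentrated. The long overlaps contribute at least $c\,\omega$ to $g_1$, and comparison with a subpresentation shows that the other part cannot cancel this.

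### 7.1 Gluings

Put $k_\pm=2d\ell\pm(\log\ell)^2$. By a union bound, a.a.s. no $r_i$ and $r_j^{\pm1}$ with $i\ne j$ share a cyclic subword longer than $k_+$.

A *gluing* $\sigma$ specifies indices $i<j$, a rotation of $r_i$ and a rotation of $r_j^{\pm1}$ (by position and sign), and a length $1\le k\le k_+$. It *occurs* if these rotations are $pu$ and $pv$, with $|p|=k$ and $z_\sigma=uv^{-1}$ cyclically reduced. Let $1_\sigma$ be the indicator of this event. Put $\mathcal F_\sigma=\mathcal F(z_\sigma)$ if $\sigma$ occurs, and $\mathcal F_\sigma=\emptyset$ otherwise. Call $\sigma$ *long* if $k>0.6\ell$.

There are $2\ell^2\binom N2$ gluings of each length. Conditionally on either of its two relators, $\sigma$ occurs with probability $O(q^{-k})$. Since $|z_\sigma|=2(\ell-k)$,
$$\mu(\mathcal F_\sigma)\le C\ell q^{k-\ell},\qquad \mathbb E[\mu(\mathcal F_\sigma)\mid r_i]+\mathbb E[\mu(\mathcal F_\sigma)\mid r_j]\le C\ell q^{-\ell}.\tag{13}$$

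For each cyclically reduced $z$ of length $2(\ell-k)$, counting the choices of $p$ gives
$$\mathbb P(\sigma\text{ occurs and }z_\sigma=z)\le Cq^{k-2\ell}.$$
For long $\sigma$ there is a matching lower bound, because the first and last letters of $p$ each need only avoid two values. This has two consequences:

- A long gluing occurs with probability $\asymp q^{-k}$, and conditionally on this event $z_\sigma$ is spread.
- For any gluing $\sigma$, a fixed word of length at most $A_0\ell$ contains a word of $\mathcal F_\sigma$ with probability $\tilde O(q^{-\ell})$.

A disc diagram with two faces consists of two embedded faces glued along one arc, since faces of equal perimeter cannot enclose one another. If the faces carry different indices, its boundary word is some $z_\sigma$, up to rotation and inversion.

If they carry the same index, the arc gives a repeat in that relator. A.a.s. no relator has a repeat of length $\lfloor\ell/2\rfloor$. The sets $\mathcal F(z)$ arising from shorter repeats have expected total mass
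$$\tilde O\Big(N\sum_{k\le\ell/2}q^{-k}q^{k-\ell}\Big)=\tilde O(\rho^2/N).$$

Let $\tau$ range over both the indices $1,\dots,N$ and the gluings. By Proposition 4, a.a.s. $\mathcal L_{\mathbf 1}$ is defined by forbidding $\bigcup_\tau\mathcal F_\tau$ and a set of negligible mass. The same holds for every subpresentation, using only those $\tau$ whose indices it retains.

### 7.2 Separating the long gluings

Write $\tau\sim\sigma$ if $\tau\ne\sigma$ and they have an index in common.

**Lemma 8.** *Both of the following sums have negligible expectation:*
$$\Sigma_1=\sum_{\sigma\text{ long}}\ \sum_{\tau\sim\sigma}1_\sigma\,\mu(\mathcal F_\tau),\qquad \Sigma_2=\sum_{\sigma\text{ long}}\ \sum_{\tau\ne\sigma}J(\mathcal F_\sigma,\mathcal F_\tau).$$

*Proof.* The expected number of long gluings that occur is $\tilde O(N^2q^{-0.6\ell})$. Let $\sigma$ have indices $i,j$. There are three kinds of terms in $\Sigma_1$.

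First, $\tau$ may be a single index, or a gluing of $i,j$ of length at most $\ell/2$. Then $\mu(\mathcal F_\tau)=\tilde O(q^{-\ell/2})$, and these terms contribute $\tilde O(\rho^2q^{-0.1\ell})$.

Second, $\tau$ may be a gluing sharing exactly one index with $\sigma$. By (13), these terms contribute $\tilde O(N^3q^{-1.6\ell})=\tilde O(\rho^2q^{-0.1\ell})$.

Third, $\tau$ may be a gluing of $i,j$ of length greater than $\ell/2$. The two glued arcs of $r_i$ then share a subarc of length at least $0.05\ell$. Suppose both gluings occur. They cannot match this subarc to the same place in $r_j^{\pm1}$, since glued arcs are maximal arcs of agreement and we would have $\sigma=\tau$. So $r_j$ has a repeat of length $\lfloor0.05\ell\rfloor$, which has probability $\tilde O(q^{-0.05\ell})$. Conditioning on $r_j$ and applying (13) to $\tau$, these terms contribute $\tilde O(\rho^2q^{-0.05\ell})$.

By (6), the terms of $\Sigma_2$ with $\tau\sim\sigma$ total at most $C\ell^2\Sigma_1$. In the other terms $\mathcal F_\sigma$ and $\mathcal F_\tau$ are independent, so their expected total is
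$$\tilde O\big(N^2q^{-\ell}(Nq^{-\ell/2}+N^2q^{-\ell})\big)=\tilde O(\rho^3).\qquad\square$$

Let $\mathcal B$ be the union of the $\mathcal F_\tau$ over all indices and all gluings that are not long. Put
$$P=\Phi_V(\psi_{\mathcal B}),\qquad Y=\sum_{\sigma\text{ long}}1_\sigma X(z_\sigma).$$
By (13), a.a.s. $\mu(\mathcal B)=\tilde O(\rho)$ and $\sum_\sigma\mu(\mathcal F_\sigma)=\tilde O(\rho^2)$. By (7) and the bound on $\Sigma_2$, the function $\psi_{\bigcup_\tau\mathcal F_\tau}$ differs negligibly in norm from $\psi_{\mathcal B}+\sum_{\sigma\text{ long}}\psi_{\mathcal F_\sigma}$. Now apply (5), (6) and (2), whose error term is $\tilde O(\rho^3)$. We obtain a.a.s.
$$g=P+Y+\text{negligible}.\tag{14}$$

Let $G'$ be given by the subpresentation obtained by deleting every relator involved in a long gluing that occurs. Define $g'^{\,\pi}$ and $g'$ for $G'$ as in §4. Up to negligible mass, the forbidden set for $G'$ from §7.1 differs from $\mathcal B$ by mass at most $\Sigma_1$. So by (5) and (6), a.a.s.
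$$g'=P+\text{negligible}.\tag{15}$$

### 7.3 The term $P$

Let $B_i$ be the sum of $\mu(\mathcal F_\tau)$ over those $\tau$ in the definition of $\mathcal B$ that involve $i$. The index $\tau=i$ contributes $O(\ell q^{-\ell/2})$. Given $r_i$, the total contributions of the different partners $j$ are independent. By (13), each is $\tilde O(q^{-0.4\ell})$ and has conditional mean $\tilde O(q^{-\ell})$. Hence
$$\mathbb EB_i^2\le C\ell^2q^{-\ell}+\tilde O\big(N^2q^{-2\ell}+Nq^{-1.4\ell}\big).$$

Replace $r_i$ by an independent copy, and let $P^{(i)}$ and $B_i'$ be the new values of $P$ and $B_i$. By (6) and the global Lipschitz bound on $\Phi$,
$$|P-P^{(i)}|\le C\ell^3(B_i+B_i').$$
The Efron–Stein inequality [BLM, Theorem 3.1] states that $\operatorname{Var}P\le\frac12\sum_i\mathbb E|P-P^{(i)}|^2$. Therefore
$$\operatorname{Var}P\le C\ell^8Nq^{-\ell}+\tilde O\big(N^3q^{-2\ell}+N^2q^{-1.4\ell}\big)\le C\ell^8\rho^4=o(\omega^2).$$
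Here we used $N^3\ge cq^\ell$, which holds because $d\ge1/3$. Thus $P=\mathbb EP+o(\omega)$.

We next bound the first coordinate of $\mathbb EP$ from below. The construction of $G'$ commutes with permutations of the generators. So (15) gives $g'^{\,\pi}=\pi\,\mathbb EP+o(\omega)$ for every $\pi$.

Let $f=(1,0,\dots,0)-\mathbf 1/m$, and let $t>0$ be small. Among the unweighted geodesic words for an element of $G'$, the $\prec$-normal one has the least $\#_1$, and hence the least $(\mathbf 1+tf)$-weight. So the normal form languages of $G'$ satisfy
$$h_{\mathcal L_{\mathbf 1}^{\mathrm{id}}}(\mathbf 1+tf)\ge h_{\mathcal L_{\mathbf 1}^\pi}(\mathbf 1+tf),$$
with equality at $t=0$. Differentiating gives $g'_1\ge g'^{\,\pi}_1$. Average over $\pi$ and use $\sum_\pi\pi\,\mathbb EP=0$. This gives
$$\mathbb EP_1\ge-o(\omega).\tag{16}$$

### 7.4 The term $Y$

By Lemma 7, the long gluings of any one length $k$ contribute at least
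$$c\,\ell^2N^2\cdot q^{-k}\cdot\ell^{3/2}q^{k-\ell}=c\,\ell^{7/2}\rho^2$$
to $\mathbb EY_1$. The expected absolute value of their contribution to $Y$ is at most $C\ell^{7/2}\rho^2$.

The $O((\log\ell)^2)$ lengths between $k_-$ and $k_+$ therefore contribute $o(\omega)$ to $Y$. Let $Y^*$ be the rest of the sum. It involves at least $\ell/20$ lengths, because $2d\ge2/3$. Hence
$$\mathbb EY_1^*\ge c\,\omega.\tag{17}$$

Group its terms by index pair, $Y^*=\sum_{i<j}Y_{ij}$. Each $|Y_{ij}|$ is $\tilde O(q^{k_--\ell})$, and has conditional mean $\tilde O(q^{-\ell})$ given either relator. Terms with disjoint index pairs are independent. Terms sharing one index are conditionally independent given the shared relator. Therefore
$$\operatorname{Var}Y^*=\tilde O\big(N^2q^{k_--2\ell}+N^3q^{-2\ell}\big)=\tilde O\big(\rho^4(q^{-(\log\ell)^2}+N^{-1})\big)=o(\omega^2).$$

By (14), $g=\bar g+o(\omega)$ with $\bar g=\mathbb EP+\mathbb EY^*$. By (16) and (17), $\bar g_1\ge c\,\omega$. Lemma 5 now gives (B), which completes the proof of the theorem. $\blacksquare$
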